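\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem*{example}{Example}

\title[Counting solutions of $a\pm b=2c$]
  {Counting solutions of $a\pm b=2c$: \\ a short proof and an exact bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Lev and Pinchasi proved that for finite real sets $A$ and $B$ with
$|A|+|B|=N$, the equation $a+b=2c$ has at most $0.15N^2+0.5N$ solutions with
$a\in A$, $b\in B$, and $c\in A\cup B$. We give a short, self-contained proof
in which their four-variable optimization is replaced by two quadratic
identities. The proof yields the stronger bound $0.15N^2+0.5$, the integer
part of which is the exact maximum. We also shorten the proof of their bound
for the equation $a-b=2c$.
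\end{abstract}

\maketitle

\section{Introduction and summary of results}

A set of $N$ real numbers contains at most about $N^2/4$ increasing
three-term arithmetic progressions, and a block of consecutive integers has
that many. Color the set red and blue, and keep only the progressions whose
endpoints differ in color. How many can remain? A version of this question was
asked by Nivasch, Pach, Pinchasi, and Zerbib \cite{b:nppz} in their work on
distances in convex polygons. Lev and Pinchasi \cite[Theorem~1]{b:lp} answered
it with the bound $0.15N^2+0.5N$, which has the right leading term. Our purpose
is to give a short proof of their theorem, in the following sharper form.

\begin{theorem}\label{t:main}
Let $A$ and $B$ be finite real sets, and put $N:=|A|+|B|$. The equation
$a+b=2c$ has at most $0.15N^2+0.5$ solutions with $a\in A$, $b\in B$, and
$c\in A\cup B$.
\end{theorem}

This contains the original bound, as $0.5\le 0.5N$ unless both sets are empty.

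Suppose that $A$ is disjoint from $-A:=\{-a\colon a\in A\}$, and take $B=-A$.
A solution of $a-b=2c$ in $A$ then produces two of the solutions counted in
Theorem~\ref{t:main}, namely $(a,-b,c)$ and $(b,-a,-c)$, and all of these are
distinct. Thus the linear term disappears from \cite[Corollary~1]{b:lp} too.

\begin{corollary}
In a finite real set $A$ disjoint from $-A$, the equation $a-b=2c$ has at most
$0.3|A|^2+0.25$ solutions.
\end{corollary}

The next example, which is not needed for the proofs, shows that the bound of
Theorem~\ref{t:main}, rounded down, is attained for every $N\ge 4$. Like the
example in \cite{b:lp}, it consists of a long run of even numbers with the
central gaps filled in.

\begin{example}
Let $t$ be the integer nearest to $N/5$, and $s:=N-t$, so that $|s-4t|\le 2$
and $s>2t$. Place the first $\lceil s/2\rceil$ non-negative even integers in
$A$, and the first $\lfloor s/2\rfloor$ of them in $B$. The midpoints of the
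resulting $\lfloor s^2/4\rfloor$ pairs are the integers $c\in[0,s-2]$, with
$c$ occurring $\min\{c+1,s-1-c\}$ times. The even midpoints lie in $A$. The
multiplicities of the $\lceil s/2\rceil-1$ odd ones, in increasing order, run
$2,2,4,4,\ldots$ for even $s$, and $1,2,3,\ldots$ for odd $s$. Choose $t$
consecutive odd midpoints with the largest multiplicities, and divide them as
evenly as possible between $A$ and $B$. The midpoints left out account for
$\lfloor(s-2t)^2/8\rfloor$ pairs, while all the $\lfloor t^2/4\rfloor$ pairs
of odd elements have their midpoints in $A\cup B$. The number of solutions is
therefore
  $$ \Big\lfloor\frac{s^2}4\Big\rfloor
       -\Big\lfloor\frac{(s-2t)^2}8\Big\rfloor
       +\Big\lfloor\frac{t^2}4\Big\rfloor
     \ge 0.15N^2-\frac{(s-4t)^2}{40}-\frac38 > 0.15N^2-0.5. $$
Being an integer, it is at least $\lfloor 0.15N^2+0.5\rfloor$.
\end{example}

Our approach also gives a quick proof of the other result of Lev and Pinchasi.

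\begin{theorem}[{\cite[Theorem~2]{b:lp}}]\label{t:second}
In any finite real set $A$, the equation $a-b=2c$ has at most
$0.5|A|^2+0.5|A|$ solutions.
\end{theorem}

We take from \cite{b:lp} the sorting of solutions by residues modulo $4$, and
the idea of bounding the all-even solutions either by induction or trivially.
For the solutions of mixed parity, Lev and Pinchasi use an optimal, piecewise
quadratic estimate involving three sets \cite[Lemma~2]{b:lp}. The bulk of
their proof of Theorem~\ref{t:main} is the maximization of the resulting
function of four variables, through a balancing argument, a case analysis, and
a study of critical points and boundaries. The new point here is to leave the
three-set estimate \emph{unoptimized}. It is then a single polynomial
inequality with a free parameter, and one explicit choice of the parameter
makes the maximization unnecessary.

We know of no other proof of Theorem~\ref{t:main} in the literature. The
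optimized three-set estimate has been applied to other equations in
\cite{b:a,b:k,b:rsxzz}, and the last two of these papers also combine
induction on a residue class with direct counting.

Section~\ref{s:prep} contains two elementary lemmas.
Theorem~\ref{t:main} is proved in Section~\ref{s:main}, and
Theorem~\ref{t:second}, independently, in Section~\ref{s:second}.

\section{The proofs: two lemmas}\label{s:prep}

Given finite real sets $X,Y$, and $Z$, denote by $T(X,Y,Z)$ the number of
solutions of $x+y=2z$ in $X\times Y\times Z$. Any two of the variables
determine the third, so
\begin{equation}\label{e:trivial}
  T(X,Y,Z)\le |X||Y| \quad\text{and}\quad
  T(X,Y,Z)\le \min\{|X|,|Y|\}\,|Z|.
\end{equation}

The first lemma is the standard passage to the integers.

\begin{lemma}\label{l:integers}
It suffices to prove Theorems~\ref{t:main} and~\ref{t:second} for sets of
integers.
\end{lemma}

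\begin{proof}
Let $S$ be a finite real set. A rational vector space is not a finite union of
proper subspaces, so some $\mathbb Q$-linear functional on the span of $S$
vanishes at no non-zero difference of elements of $S$. A suitable multiple of
it maps $S$ injectively into $\mathbb Z$, and sends solutions of $a\pm b=2c$
to solutions. Take $S=A\cup B$ or $S=A$, respectively.
\end{proof}

For integer $k$, the second lemma comes from the easy real analogue of
Pollard's inequality \cite{b:p}. It is also what the deletion argument in
\cite[Lemma~2]{b:lp} gives if stopped after $k$ steps.

\begin{lemma}\label{l:pollard}
For finite real sets $X,Y,Z$ and any real $k$ with
$0\le k\le\min\{|X|,|Y|\}$,
  $$ T(X,Y,Z)\le k|Z|+(|X|-k)(|Y|-k)+\frac14. $$
\end{lemma}

\begin{proof}
Write $q(k):=k|Z|+(|X|-k)(|Y|-k)$, and suppose first that $k$ is an integer.
For each $z\in Z$, list the pairs $(x,y)\in X\times Y$ with midpoint $z$ so
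that $x$ increases, and hence $y$ decreases. A pair beyond the first $k$ of
its list avoids the $k$ smallest elements of $X$ and the $k$ largest elements
of $Y$. Since no pair is on two lists, $T(X,Y,Z)\le q(k)$. If $k=j+\delta$
with $j$ an integer and $0<\delta<1$, then, $q$ being a monic quadratic,
  $$ T(X,Y,Z)\le(1-\delta)q(j)+\delta q(j+1)=q(k)+\delta(1-\delta)
                                            \le q(k)+\frac14. \qedhere $$
\end{proof}

For a set $A$ of integers, $A_0$ and $A_1$ denote its even and odd parts, and
$A_{ij}$ is the set of its elements congruent to $i+2j$ modulo $4$, where
$i,j\in\{0,1\}$.

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Let $A$ and $B$ be sets of integers, and write $T:=T(A,B,A\cup B)$. We induct
on $N$. If $|A\cup B|\le 1$, then either $T=0$, or $T=1$ and $N=2$, and the
bound holds. Otherwise, translate the sets so that $0\in A\cup B$, and divide
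them by the greatest common divisor of $A\cup B$. Both parities now occur, and
after a further translation by $1$, if needed, the numbers
  $$ s:=|A_0|+|B_0| \quad\text{and}\quad t:=|A_1|+|B_1| $$
satisfy $s\ge t>0$. None of these operations changes $T$.

In a solution, $a$ and $b$ have equal parity. They are both odd in at most
$|A_1||B_1|\le t^2/4$ solutions. When they are both even, $c$ is even exactly
if $a\equiv b\pmod 4$. Hence
\begin{equation}\label{e:split}
  T\le T_0+T_1+T_2+\frac{t^2}4,
\end{equation}
where $T_0:=T(A_0,B_0,A_0\cup B_0)$ and
  $$ T_1:=T(A_{00},B_{01},A_1\cup B_1),\qquad
     T_2:=T(A_{01},B_{00},A_1\cup B_1). $$
Let $u_1\ge v_1$ be the sizes of $A_{00}$ and $B_{01}$, in the appropriate
order, and let $u_2\ge v_2$ be those of $A_{01}$ and $B_{00}$. Thus
$u_1+v_1+u_2+v_2=s$. Put
  $$ K:=0.3s-0.2t>0. $$

\medskip
\paragraph{Case I: $v_1+v_2\le K$}
By \eqref{e:trivial} we have $T_1+T_2\le(v_1+v_2)t\le Kt$. As $s<N$, the
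induction hypothesis applies to $T_0$, and \eqref{e:split} gives
  $$ T\le 0.15s^2+0.5+Kt+\frac{t^2}4=0.15(s+t)^2-0.1t^2+0.5. $$

\medskip
\paragraph{Case II: $v_1+v_2>K$}
Let $\theta:=K/(v_1+v_2)\in(0,1)$, and for $i=1,2$ put $k_i:=\theta v_i$ and
$w_i:=v_i-k_i$, so that $k_1+k_2=K$. By Lemma~\ref{l:pollard},
  $$ T_i\le k_it+(u_i-k_i)w_i+\frac14\qquad(i=1,2). $$
The solutions counted by $T_0$ have $a\equiv b\pmod 4$, whence
  $$ T_0\le|A_{00}||B_{00}|+|A_{01}||B_{01}|\le u_1u_2+v_1v_2; $$
indeed, the middle expression is either $u_1u_2+v_1v_2$ or $u_1v_2+v_1u_2$,
and the former exceeds the latter by $(u_1-v_1)(u_2-v_2)\ge0$. To add up these
estimates, we use the identity
\begin{multline*}
  u_1u_2+v_1v_2+(u_1-k_1)w_1+(u_2-k_2)w_2 \\
     =(u_1+w_2)(u_2+w_1)+k_1k_2-(k_1-k_2)(w_1-w_2),
\end{multline*}
which is checked by substituting $v_i=k_i+w_i$. On the right, the factors of
the first product have sum $s-K$, those of the second have sum $K$, and the
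third product equals $\theta(1-\theta)(v_1-v_2)^2\ge0$. The right-hand side is
therefore at most $(s-K)^2/4+K^2/4$, and \eqref{e:split} gives
\begin{align*}
  T &\le \frac{(s-K)^2}4+\frac{K^2}4+Kt+\frac{t^2}4+0.5 \\
    &=   0.145s^2+0.34st+0.07t^2+0.5 \\
    &=   0.15(s+t)^2-0.005(s-4t)^2+0.5.
\end{align*}

In both cases $T\le 0.15N^2+0.5$. \qed

\section{Proof of Theorem~\ref{t:second}}\label{s:second}

Let $A$ be a set of integers, and write $T:=T(A,-A,A)$. We induct on $|A|$,
the case $A\subseteq\{0\}$ being trivial. Put $s:=|A_0|$ and $t:=|A_1|$; after
dividing $A$ by its greatest common divisor, we have $t\ge1$. In a solution of
$a-b=2c$, the numbers $a$ and $b$ have equal parity, and $c$ is even exactly
if $a\equiv b\pmod 4$.

\medskip
\paragraph{Case I: $s\ge t$}
At most $t^2$ solutions have $a$ and $b$ odd, and by induction at most
$0.5s^2+0.5s$ have $a,b$, and $c$ even. The others are counted by
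$T(A_{00},-A_{01},A_1)$ and $T(A_{01},-A_{00},A_1)$. With $k:=(s-t)/2$, each
of these two quantities is at most $kt+t^2/4+1/4$. This follows from
\eqref{e:trivial} if $\min\{|A_{00}|,|A_{01}|\}\le k$, and from
Lemma~\ref{l:pollard} otherwise, since $|A_{00}|-k$ and $|A_{01}|-k$ have sum
$t$. Thus
  $$ T\le t^2+0.5s^2+0.5s+(s-t)t+0.5t^2+0.5=0.5(s+t)^2+0.5(s+1). $$

\medskip
\paragraph{Case II: $s<t$}
Put $\lambda:=s/t$ and $t_j:=|A_{1j}|$ for $j=0,1$. At most $s^2$ solutions
have $a$ and $b$ even, and at most $2t_0t_1$ have $a$ and $b$ odd and
incongruent modulo $4$. The others are counted by $T(A_{1j},-A_{1j},A_0)$,
$j=0,1$. Applying Lemma~\ref{l:pollard} with $k=(1-\lambda)t_j$, we get
\begin{align*}
  T &\le s^2+2t_0t_1+(1-\lambda)ts+\lambda^2(t_0^2+t_1^2)+0.5 \\
    &=   s^2+st+2(1-\lambda^2)t_0t_1+0.5 \\
    &\le s^2+st+0.5(t^2-s^2)+0.5=0.5(s+t)^2+0.5.
\end{align*}

As $s+1\le|A|$, in both cases $T\le0.5|A|^2+0.5|A|$. \qed

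\end{document}
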